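\documentclass[12pt, notitlepage]{article}
\usepackage{amsmath, amsfonts, latexsym, amsthm, amssymb}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem*{rem}{\hspace{1cm}{\sc Remark}}
\newtheorem*{exa}{\hspace{1cm}{\sc Example}}
\newcommand{\Vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\MV}{\mathop{\rm MV}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\ap}{\mathop{\rm ap}\nolimits}
\def\R{\mathbb R}
\def\B{\mathcal B}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large \textbf{Mixed volumes of convex bodies\\ and products of support functions.}}
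\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

A. Esterov (\cite{est}) proved that the mixed volume of $n$ polytopes in $\R^n$ can be recovered from a single function, the product of their support functions, and that it is recovered linearly. Most identities for mixed volumes pass from polytopes to convex bodies by continuity. This one does not. The support functions of the unit disc $B\subset\R^2$ and of the basis points $e_1,e_2$ satisfy
$$h_B^2=h_{e_1}^2+h_{e_2}^2,$$
although the disc has positive area and the points have none.

We study how far the theorem extends beyond polytopes. For arbitrary convex bodies, the mixed volume is determined by the product of the \textit{differentials} of the support functions (Theorem \ref{thgrad}). We give a necessary and sufficient condition on a bound for the radii of curvature under which the product of the support functions themselves is enough (Theorem \ref{thcrit}). We also prove that Esterov's theorem holds in full, linearity included, on an explicit class that contains all polytopes and most convex bodies in the sense of Baire category (Corollary \ref{corsing}).

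The bodies in question have no normal fan to compute with. In Section 2 we replace fans with currents that depend polynomially on an auxiliary vector, and prove a localization theorem: these currents are determined by their absolutely continuous parts.

In Section 3 we deduce the positive results, along with a version for convex functions and a formula for the mixed volume in terms of the product. Section 4 contains the counterexamples.

\textbf{Polytopes.} Throughout, $n\geqslant 2$. A convex body is a non-empty compact convex set $A\subset\R^n$, and $h_A(x)=\max_{a\in A}a\cdot x$ is its support function. As in \cite{est}, the mixed volume $A_1\cdots A_n$ is normalized so that $A^n=n!\Vol(A)$. If $Q$ is a form of degree $n$ in $m$ variables, then $Q[A_1,\ldots,A_m]$ is the number obtained by reading every monomial of $Q$ as a mixed volume.

\begin{theor}[\cite{est}, Theorem 1.2]\label{thest}
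There is a linear function $D$ such that $D(h_{A_1}\cdots h_{A_n})=A_1\cdots A_n$ for all polytopes $A_1,\ldots,A_n\subset\R^n$.
\end{theor}

Equivalently, $Q(h_{A_1},\ldots,h_{A_m})=0$ implies $Q[A_1,\ldots,A_m]=0$ for polytopes. For lattice polytopes this goes back to Brion \cite{brion} and to Katz and Payne \cite{kp}. Kazarnovskii \cite{kaz1}, \cite{kaz2} proved analogues for the complex Monge--Amp\`ere operator on piecewise linear and piecewise pluriharmonic functions. Recent applications can be found in \cite{est2} and \cite{kks}. We know of no earlier version for convex bodies other than polytopes.

\textbf{Arbitrary convex bodies.} For almost every $x$, the linear function $a\mapsto a\cdot x$ attains its maximum on $A$ at a single point $A^x=\nabla h_A(x)$. We can multiply such points in the symmetric algebra of $\R^n$, that is, regard $A_1^x\cdots A_n^x$ as the polynomial $\prod_i(A_i^x\cdot w)$ in $w\in\R^n$.

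\begin{theor}\label{thgrad}
Let $A_1,\ldots,A_n,B_1,\ldots,B_n$ be arbitrary convex bodies in $\R^n$. If $A_1^x\cdots A_n^x=B_1^x\cdots B_n^x$ for a dense set of points $x$, then $A_1\cdots A_n=B_1\cdots B_n$.
\end{theor}

For polytopes and generic $x$, the polynomial $A_1^x\cdots A_n^x$ coincides with $h_{A_1}\cdots h_{A_n}$ near $x$, so the two products carry the same information. In general they only have the same value at $x$. Whether these values determine the mixed volume depends on curvature.

By Alexandrov's theorem, $h_A$ has a Hessian $h_A''(u)$ at almost every point $u$ of the unit sphere $S^{n-1}$. Its trace $r_A(u)$ is the sum of the principal radii of curvature of $A$. Up to a constant factor, $r_A$ is the density of the absolutely continuous part of the first area measure $S_1(A,\cdot)$.

\begin{defin}
For a Borel function $\rho:S^{n-1}\to[0,\infty)$, let $\B(\rho)$ be the class of convex bodies $A$ such that $r_A\leqslant C\rho$ almost everywhere, for some constant $C=C(A)$. The function $\rho$ is \textit{thin}, if its essential infimum over every non-empty open set is $0$. It is \textit{thin on circles}, if, for almost every great circle, its essential infimum over every arc of this circle is $0$.
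\end{defin}

Every class $\B(\rho)$ contains all polytopes, and any bodies $A_1,\ldots,A_m$ belong to $\B(r_{A_1+\ldots+A_m})$. A function that is thin on circles is thin, and for $n=2$ the two notions coincide.

\begin{theor}\label{thcrit}
The following conditions are equivalent.
\newline 1) For all $A_i,B_i\in\B(\rho)$, the equality $h_{A_1}\cdots h_{A_n}=h_{B_1}\cdots h_{B_n}$ implies $A_1\cdots A_n=B_1\cdots B_n$.
\newline 2) The function $\rho$ is thin.
\end{theor}

\begin{exa}
The theorem applies to all bodies whose $n$-dimensional normal cones have dense union, however small a part of the sphere these cones cover. No assumption is needed in the remaining directions.
\end{exa}

\textbf{Linear dependence.} Linearity turns out to be a strictly stronger property.

\begin{theor}\label{thlin}
1) If $\rho$ is thin on circles, then there is a linear function $D$ such that $D(h_{A_1}\cdots h_{A_n})=A_1\cdots A_n$ for all $A_1,\ldots,A_n\in\B(\rho)$.
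\newline 2) For every $n\geqslant 3$ there is a function $\rho$, vanishing on a dense open set and therefore thin, for which no such linear function exists.
\end{theor}

The main case of Part 1 is $\rho=0$. We call a body $A$ \textit{singular}, if $r_A=0$ almost everywhere, that is, if the measure $S_1(A,\cdot)$ is singular.

\begin{sledst}\label{corsing}
Theorem \ref{thest} holds for all singular convex bodies.
\end{sledst}

A formula for $D$ on this class is given in Theorem \ref{thformula}. The class is large.

\begin{utver}\label{propclass}
Singular bodies form a dense $G_\delta$ set with respect to the Hausdorff metric. This set contains the convex hulls of all countable compact sets. It is closed under taking Minkowski sums, Minkowski summands and convex hulls of finite unions.
\end{utver}

The first statement is a counterpart for support functions of Zamfirescu's theorem \cite{zam} on the curvature of most convex surfaces. Most convex bodies are also strictly convex with $C^1$ boundary (\cite{schn}, Section 2.7), so Corollary \ref{corsing} covers bodies with no vertices and no edges.

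In the plane, Theorems \ref{thcrit} and \ref{thlin} decide both questions for every $\rho$. For $n\geqslant 3$ we do not know the exact condition on $\rho$ for linearity.

\textbf{Corner loci and localization.} The proof in \cite{est} applies a corner locus derivation $n$ times to the product. This derivation does not extend to singular bodies (see the remark at the end of Section 3), so a different argument is needed. We work with Lagerberg's supercurrents \cite{lag}, whose products are real analogues of those of Bedford and Taylor \cite{bt}. From the Cartan model of equivariant cohomology (see \cite{ab}) we borrow the idea of adding a moment map, here the gradient, to a symplectic form, here the Hessian. In \cite{brion} and \cite{kp}, the mixed volume is localized at the fixed points of a toric variety, which correspond to the open cones of a fan. In Theorem \ref{thloc}, any set of full measure plays the role of these cones.

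\section{Currents with polynomial weights.}

\textbf{Convex functions.} All convex functions are finite and defined on $\R^n$. We write $\partial_w$ for the distributional derivative along a vector $w$, and $\ap\partial_w$ for the approximate (pointwise) derivative. We set $h'_w=\nabla h\cdot w$. We use the following standard facts; see \cite{rw}, in particular Theorem 13.51, and \cite{afp}.

(F1) A convex function $h$ is differentiable almost everywhere. If it is differentiable at $x$, then its subgradients at $y$ tend to $\nabla h(x)$ as $y\to x$.

(F2) For almost every $x$ there is a symmetric matrix $h''(x)\geqslant 0$ such that
$$h(x+y)=h(x)+\nabla h(x)\cdot y+\tfrac12\,y\cdot h''(x)y+o(|y|^2),$$
and $\nabla h(x+y)=\nabla h(x)+h''(x)y+o(|y|)$ wherever the left side exists.

(F3) The approximate differential of a function does not change when the function is changed on a null set. It vanishes at almost every point of a level set at which it exists.

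\textsc{Proof of Proposition \ref{propclass}.} Sums and summands are covered by $r_{A+B}=r_A+r_B$. Applying (F3) twice, we see that the Hessian of $\max(h_A,h_B)$ equals $h_A''$ or $h_B''$ at almost every point, which covers convex hulls of unions. If $A$ is the convex hull of a countable compact set, then $\nabla h_A$ takes countably many values, and $h_A''=0$ almost everywhere by (F3).

A finite positive measure $\mu$ on the sphere is singular if and only if, for every $k$, there is a continuous $\varphi:S^{n-1}\to[0,1]$ with $\int\varphi\,du+\int(1-\varphi)\,d\mu<1/k$. Since $S_1(A,\cdot)$ is weakly continuous in $A$, singular bodies form a $G_\delta$ set. It is dense because it contains the polytopes. $\quad\Box$

\textbf{Products of Hessians.} Let $\Lambda$ be the exterior algebra with generators $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$, bigraded by the degrees in $\xi$ and in $\eta$. A \textit{current} is a $\Lambda$-valued distribution on $\R^n$. We call it a \textit{measure}, if its coefficients are signed Radon measures. Set
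$$d'=\sum_i\xi_i\frac{\partial}{\partial x_i},\qquad d''=\sum_i\eta_i\frac{\partial}{\partial x_i},\qquad \omega(h)=d'd''h=\sum_{i,j}\frac{\partial^2h}{\partial x_i\partial x_j}\,\xi_i\eta_j.$$
The following facts are known.

\begin{lemma}\label{lprod}
1) For convex functions $h_1,\ldots,h_k$, the recursion
$$\omega(h_1)\cdots\omega(h_k)=d'd''\bigl(h_1\,\omega(h_2)\cdots\omega(h_k)\bigr)$$
defines a measure. It is symmetric and additive in the $h_i$, and is the usual product if they are smooth. If the convex functions converge locally uniformly, then these measures converge weakly, and their total variations are locally uniformly bounded.
\newline 2) For convex bodies, $\omega(h_{A_1})\cdots\omega(h_{A_n})=(A_1\cdots A_n)\,\delta_0\,\xi_1\eta_1\cdots\xi_n\eta_n$, where $\delta_0$ is the unit mass at the origin.
\end{lemma}

\textsc{Proof.} For Part 1, see \cite{lag}, Section 2. The coefficient of $\omega(h)^n/n!$ is the Monge--Amp\`ere measure of $h$, which assigns to a Borel set the volume of its image under the subdifferential. Indeed, the two agree for smooth $h$, and both are weakly continuous (\cite{rt}). The subdifferential of $h_A$ equals $A$ at the origin and is contained in the boundary of $A$ elsewhere. This proves Part 2 for equal bodies, and the general case follows by polarization. $\quad\Box$

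\textbf{Equivariant products.} A \textit{weighted current} is a polynomial in $w\in\R^n$ whose coefficients are currents. We call it a measure (smooth, absolutely continuous, singular), if all its coefficients are such. On weighted currents we have the operator $\partial_w=\sum_iw_i\,\partial/\partial x_i$ and the odd derivations
$$\iota'=\sum_iw_i\frac{\partial}{\partial\xi_i},\qquad \iota''=\sum_iw_i\frac{\partial}{\partial\eta_i}.$$
They satisfy Cartan's formula $\partial_w=d'\iota'+\iota'd'$. For a convex function $h$ and a point $x$ as in (F2), put
$$e_x(h)=h'_w(x)+\sum_{i,j}h''_{ij}(x)\,\xi_i\eta_j\;\in\;\Lambda[w].$$
These elements are even, so they commute.

Until the end of this section, we fix convex functions $h=(h_1,\ldots,h_m)$ and a form $Q$ of degree $d\geqslant1$ in $m$ variables. We write $Q(\omega(h))$ for $Q(\omega(h_1),\ldots,\omega(h_m))$, and use $Q(h)$, $Q(h'_w)$ and $Q(e_x(h))$ in the same way.

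\begin{utver}\label{propphi}
There is a weighted current $\Phi=\Phi_0+\ldots+\Phi_d$, where $\Phi_k$ is a measure of bidegree $(k,k)$, homogeneous of degree $d-k$ in $w$, with the following properties.
\newline 1) $\Phi_0=Q(h'_w)$ and $\Phi_d=Q(\omega(h))$.
\newline 2) For $k=1,\ldots,d$, with the convention $\Phi_{d+1}=0$, we have
\begin{equation}\label{key}
\partial_w\Phi_k=d'd''\Phi_{k-1}-\iota'\iota''\Phi_{k+1}.
\end{equation}
3) The absolutely continuous part of $\Phi$ has the density $Q(e_x(h))$.
\end{utver}

\textsc{Proof.} Suppose first that the $h_i$ are smooth, and let $\Phi(x)=Q(e_x(h))$. For a smooth function $g$, we have
$$d'\omega(g)=d''\omega(g)=0,\qquad \iota'\omega(g)=d''g'_w,\qquad \iota''\omega(g)=-d'g'_w.$$
Thus the odd derivations $d'+\iota''$ and $d''-\iota'$ annihilate $g'_w+\omega(g)$, and hence annihilate $\Phi$. Separating bidegrees, we get $d'\Phi_k=-\iota''\Phi_{k+1}$ and $\iota'\Phi_k=d''\Phi_{k-1}$. Cartan's formula then gives (\ref{key}).

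In general, let $h_i^j$ be the convolution of $h_i$ with a non-negative mollifier supported in the ball of radius $1/j$, and let $\Phi^j$ be the corresponding smooth weighted current. Every coefficient of $\Phi^j_k$ is a fixed linear combination of terms $p^jT^j$. Here $p^j$ is a product of $d-k$ first partial derivatives of the functions $h_i^j$, and $T^j$ is a coefficient of a product of $k$ of the forms $\omega(h_i^j)$. The functions $p^j$ are locally uniformly bounded. By Lemma \ref{lprod}, the measures $T^j$ have locally bounded total variations and converge to the corresponding coefficient $T$ for $h$. Passing to a subsequence, we may assume that $p^jT^j\to\mu$ and $|T^j|\to\lambda$ weakly, for each of the finitely many terms. Let $\Phi=\lim\Phi^j$. Part 1 follows from (F1) and Lemma \ref{lprod}, and (\ref{key}) passes to the limit.

For Part 3, we compute the density of $\mu$. Take a test function $\varphi\geqslant0$ with integral 1, and set $\varphi_r(y)=r^{-n}\varphi((y-x)/r)$. For almost every $x$, all $h_i$ satisfy (F2) at $x$, the numbers $\lambda(\varphi_r)$ stay bounded as $r\to0$, and $\mu(\varphi_r)$ tends to the density at $x$ of the absolutely continuous part of $\mu$. Fix such a point, and let $p(x)$ be the product of partial derivatives of the $h_i$ at $x$ that corresponds to $p^j$. By (F1), there are numbers $\eps(r)\to0$ such that $|p^j-p(x)|\leqslant\eps(r)$ on the support of $\varphi_r$ whenever $j>1/r$. Therefore
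$$|\mu(\varphi_r)-p(x)\,T(\varphi_r)|\leqslant\eps(r)\,\lambda(\varphi_r)\to0.$$
A change of variables gives $T(\varphi_r)=T_r(\varphi)$, where $T_r$ is constructed in the same way as $T$ from the convex functions
$$y\mapsto r^{-2}\bigl(h_i(x+ry)-h_i(x)-r\nabla h_i(x)\cdot y\bigr).$$
By (F2), these functions converge locally uniformly to $\frac12\,y\cdot h_i''(x)y$. By Lemma \ref{lprod}, $T_r(\varphi)$ tends to the corresponding coefficient of the product of the constant forms $\sum_{a,b}(h_i'')_{ab}(x)\,\xi_a\eta_b$. Summing over all terms proves Part 3. $\quad\Box$

\textbf{Inverting $\partial_w$.} For a fixed vector $w$, control of $\partial_w\mu$ gives no regularity of $\mu$ across $w$. If $\mu$ is a polynomial in $w$, we can average over $w$ and gain regularity in all directions. The next lemma is an integral representation of Sobolev type that does this.

\begin{lemma}\label{lR}
There is a linear operator $R$ on weighted currents, depending only on $n$ and $d$, such that
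\newline 1) if $\nu$ is a measure, then $R\nu$ is an absolutely continuous measure;
\newline 2) if $\mu$ has degree at most $d$ in $w$, then $\mu-R\,\partial_w\mu$ is smooth.
\end{lemma}

\textsc{Proof.} Monomials are linearly independent distributions. So, for the multi-indices $|\alpha|\leqslant d$, we can choose test functions $\chi_\alpha$ such that $\int\chi_\alpha(v)v^\beta dv$ equals 1 for $\beta=\alpha$, and 0 for all other $|\beta|\leqslant d$. For arbitrary $\beta$, put $\chi_{\alpha\beta}(v)=\chi_\alpha(v)v^\beta$, and define
$$K_{\alpha\beta}(y)=\int_0^1t^{-n}\chi_{\alpha\beta}(y/t)\,dt,\qquad R\Bigl(\sum_\beta\nu_\beta w^\beta\Bigr)=\sum_{\alpha,\beta}(K_{\alpha\beta}*\nu_\beta)\,w^\alpha.$$
The kernels have compact support, and $\|K_{\alpha\beta}\|_{L^1}\leqslant\|\chi_{\alpha\beta}\|_{L^1}$. This proves Part 1.

Now let $\mu=\sum_\beta\mu_\beta w^\beta$ and $\nu=\partial_w\mu$. Denote the translation $f(x)\mapsto f(x-v)$ by $s_v$. For every $v\in\R^n$, we have
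$$\mu(v)=s_v\,\mu(v)+\int_0^1s_{tv}\,\nu(v)\,dt.$$
Multiplying by $\chi_\alpha(v)$ and integrating over $v$, we obtain
$$\mu_\alpha=\sum_\beta\chi_{\alpha\beta}*\mu_\beta+\sum_\beta K_{\alpha\beta}*\nu_\beta.$$
The first sum is smooth, which proves Part 2. $\quad\Box$

\textbf{Localization.}

\begin{theor}\label{thloc}
Let $\Omega\subset\R^n$ be open.
\newline 1) If $1\leqslant k\leqslant d$ and $\Phi_{k-1}=0$ on $\Omega$, then $\partial_w\Phi_k$ is a measure on $\Omega$, and $\Phi_k$ is absolutely continuous on $\Omega$.
\newline 2) If $Q(e_x(h))=0$ for almost every $x\in\Omega$, then $Q(\omega(h))=0$ on $\Omega$.
\end{theor}

\textsc{Proof.} 1) By (\ref{key}), we have $\partial_w\Phi_k=-\iota'\iota''\Phi_{k+1}$ on $\Omega$. This is a measure, because $\iota'$ and $\iota''$ involve no differentiation in $x$. Hence $\partial_w(\varphi\Phi_k)$ is a measure on $\R^n$ for every test function $\varphi$ supported in $\Omega$. By Lemma \ref{lR}, $\varphi\Phi_k$ is absolutely continuous.

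2) The component of bidegree $(0,0)$ of the assumption says that $\Phi_0=0$ on $\Omega$. If $\Phi_{k-1}=0$ on $\Omega$, then $\Phi_k$ is absolutely continuous there by Part 1, and its density is zero by Proposition \ref{propphi}(3). By induction, $\Phi_d=0$ on $\Omega$. $\quad\Box$

Together with Lemma \ref{lprod}(2), this gives a linear statement that needs no assumption on the bodies.

\begin{sledst}\label{corjet}
The mixed volume of arbitrary convex bodies $A_1,\ldots,A_n$ is a linear function of the map $x\mapsto e_x(h_{A_1})\cdots e_x(h_{A_n})$, considered up to equality almost everywhere.
\end{sledst}

\section{From products of functions to mixed volumes.}

\textbf{Proof of Theorem \ref{thgrad}.} We first show that proportional gradients force proportional Hessians.

\begin{lemma}\label{lpar}
Let $g$ and $h$ be support functions. Let $Y$ be the set of points $x$ where both are differentiable, $\nabla h(x)\ne0$, and $\nabla g(x)=\lambda(x)\nabla h(x)$ for some number $\lambda(x)$. Then $e_x(g)=\lambda(x)e_x(h)$ for almost every $x\in Y$.
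\end{lemma}

\textsc{Proof.} Euler's formula gives $g=\lambda h$ on $Y$, so the field $h\nabla g-g\nabla h$ vanishes on $Y$. By (F2) and (F3), its approximate differential vanishes almost everywhere on $Y$. The terms $\nabla g\otimes\nabla h$ and $\nabla h\otimes\nabla g$ cancel there, and we are left with $h\,(g''-\lambda h'')=0$. By (F3), $\nabla h=0$ almost everywhere on $\{h=0\}$, so $h\ne0$ almost everywhere on $Y$. $\quad\Box$

Write $h_i=h_{A_i}$ and $g_i=h_{B_i}$. By (F1), the equality of polynomials
$$\prod_i\nabla h_i(x)\cdot w=\prod_i\nabla g_i(x)\cdot w$$
extends from a dense set to all points $x$ where the $2n$ functions are differentiable. By Corollary \ref{corjet}, it is enough to prove that $\prod_ie_x(h_i)=\prod_ie_x(g_i)$ at almost all of these points.

Where the polynomial is zero, some $\nabla h_i(x)$ and some $\nabla g_j(x)$ vanish. By (F3), we have $e_x(h_i)=0$ almost everywhere on $\{\nabla h_i=0\}$, and likewise for $g_j$. So both products vanish at almost every such point.

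Where the polynomial is not zero, unique factorization gives a permutation $\pi$ and numbers $\lambda_j$, depending on $x$, such that $\nabla g_j(x)=\lambda_j\nabla h_{\pi(j)}(x)\ne0$ and $\prod_j\lambda_j=1$. Discard the exceptional sets of Lemma \ref{lpar} for all pairs $(g_j,h_i)$. At the remaining points, $e_x(g_j)=\lambda_je_x(h_{\pi(j)})$, and the two products are equal. $\quad\Box$

\textbf{Differentiating a relation.} Let $h=(h_1,\ldots,h_m)$ again be convex functions, and let $Q$ be a form of degree $d$ with the associated symmetric multilinear form $q$. Put $\tau=\sum_i\tr h_i''$. For a fixed $w$, consider the functions
$$F_j=q(\underbrace{h'_w,\ldots,h'_w}_{j},\underbrace{h,\ldots,h}_{d-j}),\qquad F_0=Q(h),\quad F_d=Q(h'_w).$$
They are defined on the set $X$ of points where all $h_i$ are differentiable, and are continuous on $X$ by (F1). By (F2), for $j<d$ we have almost everywhere
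\begin{equation}\label{chain}
\ap\partial_wF_j=(d-j)F_{j+1}+j\,q(w\cdot h''w,\underbrace{h'_w,\ldots,h'_w}_{j-1},\underbrace{h,\ldots,h}_{d-j}).
\end{equation}
On every bounded set, the absolute value of the last term is at most a constant times $\tau$.

\begin{lemma}\label{ldiff}
Suppose that $Q(h)=0$ on an open set $\Omega$, and that the essential infimum of $\tau$ over every ball in $\Omega$ is $0$. Then $Q(h'_w)=0$ on $X\cap\Omega$ for all $w$.
\end{lemma}

\textsc{Proof.} Assume that $F_j=0$ on $X\cap\Omega$ for some $j<d$. By (\ref{chain}), we locally have $|F_{j+1}|\leqslant C\tau$ almost everywhere in $\Omega$. If $F_{j+1}$ were non-zero at a point of $X\cap\Omega$, then, by continuity, $\tau$ would be essentially bounded away from $0$ near this point. So $F_{j+1}=0$ on $X\cap\Omega$, and the lemma follows by induction. $\quad\Box$

\textsc{Proof of the implication $2)\Rightarrow1)$ in Theorem \ref{thcrit}.} For the $2n$ support functions, we have
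\begin{equation}\label{taurho}
\tau(x)\leqslant C\,\rho(x/|x|)/|x|\quad\mbox{almost everywhere}.
\end{equation}
So Lemma \ref{ldiff} applies to $Q=y_1\cdots y_n-y_{n+1}\cdots y_{2n}$ and $\Omega=\R^n$. Its conclusion is the assumption of Theorem \ref{thgrad}. $\quad\Box$

\textbf{Linear relations.} The next statement is local, holds in every degree, and does not require homogeneity. For $d=n$ it concerns mixed Monge--Amp\`ere measures.

\begin{theor}\label{thfun}
Let $\Omega$ be open. Suppose that, for almost every line $l$, the essential infimum of $\tau$ over every interval in $l\cap\Omega$ is $0$. If $Q(h)=0$ on $\Omega$, then $Q(\omega(h))=0$ on $\Omega$.
\end{theor}

\textsc{Proof.} By Fubini's theorem, Lemma \ref{ldiff} applies, so $\Phi_0=0$ on $\Omega$. Assume that $\Phi_{k-1}=0$ on $\Omega$ for some $1\leqslant k\leqslant d$. By Theorem \ref{thloc}(1), every $\Lambda$-coordinate of $\Phi_k$ on $\Omega$ is a function $\phi(x,w)$, locally integrable in $x$ and polynomial in $w$, such that $\partial_w\phi(\cdot,w)$ is a measure for each $w$. By Proposition \ref{propphi}(3), for each $w$ we locally have $|\phi(\cdot,w)|\leqslant C\tau^k$ almost everywhere.

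Fix $w\ne0$ such that almost every line parallel to $w$ satisfies the assumption of the theorem. Almost every $w$ has this property. Since $\partial_w\phi(\cdot,w)$ is a measure, the restriction of $\phi(\cdot,w)$ to almost every line parallel to $w$ agrees almost everywhere with a function of locally bounded variation (\cite{afp}, Theorem 3.103). Such a function is continuous outside a countable set. It vanishes at its points of continuity, because otherwise $\tau$ would be essentially bounded away from $0$ on an interval. Hence $\phi(\cdot,w)=0$ as a distribution for almost every $w$. Being polynomial in $w$, it is zero for all $w$. Thus $\Phi_k=0$ on $\Omega$, and by induction $\Phi_d=0$ on $\Omega$. $\quad\Box$

\textsc{Proof of Theorem \ref{thlin}(1).} The radial projection maps a line that misses the origin diffeomorphically onto a half of a great circle. The lines that correspond to a null set of great circles form a null set. So, by (\ref{taurho}), Theorem \ref{thfun} with $\Omega=\R^n$ applies to the support functions of any $A_1,\ldots,A_m\in\B(\rho)$. By Lemma \ref{lprod}(2), $Q(h_{A_1},\ldots,h_{A_m})=0$ implies $Q[A_1,\ldots,A_m]=0$ for every form $Q$ of degree $n$. This says that $D$ is well defined on the linear span of the products. $\quad\Box$

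Let $\mathcal P(\rho)$ be the algebra of functions generated by $h_A$, $A\in\B(\rho)$, and let $\mathcal L$ be its ideal generated by linear functions. Let $\mathcal C(\rho)$ be the span of all products of the currents $\omega(h_A)$, $A\in\B(\rho)$. It is a ring, because, by the recursion of Lemma \ref{lprod}, the product of its element with $\omega(h_A)$ does not depend on how that element is written. Every relation between support functions splits into homogeneous ones, so Theorem \ref{thfun} gives the following.

\begin{sledst}
If $\rho$ is thin on circles, then $h_A\mapsto\omega(h_A)$ defines a surjective ring homomorphism $I:\mathcal P(\rho)/\mathcal L\to\mathcal C(\rho)$.
\end{sledst}

\begin{rem}
For polytopes, the products of the currents $\omega(h_A)$ represent tropical varieties (see \cite{lag} and \cite{gk}), and the corresponding map is the isomorphism of \cite{est}, Theorem 3.1. We do not know whether $I$ remains injective on the larger ring.
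\end{rem}

\textbf{A formula for singular bodies.} Let $R$ be the operator of Lemma \ref{lR}. If $\Psi$ is a weighted current such that $R\,d'd''\Psi$ is a measure, denote the singular part of this measure by $\sigma\Psi$. The operator $\sigma$ is our substitute for the corner locus, and the next formula corresponds to Theorem 3.2 of \cite{est}.

\begin{theor}\label{thformula}
Let $h_1,\ldots,h_m$ be convex functions with $h_i''=0$ almost everywhere, and let $f=Q(h)$ for a form $Q$ of degree $d$. Then
$$Q(\omega(h))=\frac{\sigma^d}{d!}\Bigl((\ap\partial_w)^df\Bigr).$$
In particular, if $f=h_{A_1}\cdots h_{A_n}$ for singular bodies $A_i$, then the right side is the point mass at the origin with the weight $A_1\cdots A_n$.
\end{theor}

\textsc{Proof.} The last term of (\ref{chain}) vanishes, so $(\ap\partial_w)^df=d!\,F_d=d!\,\Phi_0$. Applying $R$ to (\ref{key}), we get
$$R\,d'd''\Phi_{k-1}=\Phi_k-(\Phi_k-R\,\partial_w\Phi_k)+R\,\iota'\iota''\Phi_{k+1}.$$
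The last two terms are absolutely continuous by Lemma \ref{lR}. For $k\geqslant1$, the measure $\Phi_k$ is singular by Proposition \ref{propphi}(3). Hence $\sigma\Phi_{k-1}$ is defined and equals $\Phi_k$. $\quad\Box$

\begin{rem}
The corner locus operator of \cite{est} is a derivation $\delta$ that, in our notation, sends $h$ to $\omega(h)$ and $\omega(h)$ to $0$. No such derivation exists for singular bodies. Let $E\subset S^2$ be the equator $x_3=0$. Choose a countable set $Y\subset S^2$ that accumulates only at $E$, such that every point of $S^2\setminus E$ is closer to $Y$ than to $E$. The convex hull $A$ of $E\cup Y$ is singular, because $\nabla h_A\in Y$ almost everywhere. Its projection along the segment $J=[0,e_3]$ is the unit disc. So the current $(h_A^2-x_1^2-x_2^2)\,\omega(h_J)$ is zero. But $\delta^2$ would send it to $2\,\omega(h_A)^2\omega(h_J)$, which is not zero, since $A\cdot A\cdot J=2\pi$.
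\end{rem}

\section{Counterexamples.}

Let $\V$ be the space of differences of support functions. It contains all functions that are positively homogeneous of degree 1 and smooth outside the origin. The mixed volume extends to a multilinear form $\MV$ on $\V$, which vanishes if one of the arguments is linear. We extend the notation $Q[\,\cdot\,]$ accordingly. An \textit{open cone} is the cone, without the origin, over an open subset of the sphere.

If $f_1$ vanishes outside an open cone on which $f_2,\ldots,f_n$ are smooth, then
\begin{equation}\label{mv}
\MV(f_1,\ldots,f_n)=\int_{S^{n-1}}f_1\;\mathcal D(f_2'',\ldots,f_n'')\,du,
\end{equation}
where $\mathcal D$ is the coefficient of $t_2\cdots t_n$ in the determinant of $\sum_it_if_i''(u)$ on $u^\bot$. This is the usual formula in terms of the mixed area measure, see \cite{schn}, Chapter 5. We will also use that a continuous function on $\R^n$, $n\geqslant2$, is convex if it is locally convex outside the origin.

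\textbf{Proof of the implication $1)\Rightarrow2)$ in Theorem \ref{thcrit}.} Suppose that $\rho$ is not thin. Then $\rho\geqslant c>0$ almost everywhere on an open spherical cap $U$ with a center $u$ and an angular radius $\beta<\pi/2$. Choose $t>1$ with $t\cos\beta<1$. Let $P$ be the convex hull of $tZ$, where $Z$ is a finite subset of $S^{n-1}\setminus U$, so dense that $h_P>1$ on $S^{n-1}\setminus U$. Note that $h_P(u)<1$. The support function $h=\max(|x|,h_P)$ thus equals $|x|$ near $u$, and equals $h_P$ near $S^{n-1}\setminus U$.

Let $f\ne0$ be a smooth homogeneous function of degree 0, whose support on the sphere lies in $\{h_P<1\}$. For small $\eps>0$, the functions $h_\pm=e^{\pm\eps f}h$ are convex. On the sphere, the pointwise Hessians of $h$ and $h_\pm$ are essentially bounded, and vanish almost everywhere outside $U$. So these are support functions of bodies in $\B(\rho)$, and
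$$h_+h_-h^{n-2}=h^n.$$
On the sphere, $g_\pm=h_\pm-h$ equals $e^{\pm\eps f}-1$, so $g_++g_-+g_+g_-=0$. Let $\Delta$ be the spherical Laplacian. By (\ref{mv}), the difference $\MV(h_+,h_-,h,\ldots,h)-\MV(h,\ldots,h)$ equals
$$(n-1)!\int(g_++g_-)+(n-2)!\int g_+\bigl(\Delta g_-+(n-1)g_-\bigr)=(n-2)!\int g_+\Delta g_-.$$
Integrating by parts, we get $(n-2)!\,\eps^2\int|\nabla f|^2\ne0$. $\quad\Box$

\textbf{The Veronese relation.} The rest of the paper proves Theorem \ref{thlin}(2). Until the last step, $n=3$. Consider the matrix $M$ with the entries $M_{ij}=x_ix_j/|x|\in\V$.

\begin{lemma}\label{lver}
We have $\det M=0$ and $\det[M]=8\pi$.
\end{lemma}

\textsc{Proof.} The matrix has rank 1, which proves the first equality. For the second, write the determinant as $\frac16\sum_{\pi,\pi'}\sgn(\pi\pi')\prod_iM_{\pi(i)\pi'(i)}$ and apply (\ref{mv}) to every term. The total integrand is constant on the sphere, because $M(Ox)=OM(x)O^t$ for every rotation $O$. At the point $e_3$, the only non-zero entry is $M_{33}=1$, and the Hessians of $M_{11},M_{22},M_{12}$ are those of $x_1^2,x_2^2,x_1x_2$. So the integrand equals
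$$\tfrac13\bigl(\mathcal D(M_{11}'',M_{22}'')-\mathcal D(M_{12}'',M_{12}'')\bigr)=\tfrac13(4+2)=2.\quad\Box$$

\begin{rem}
The image of the matrix $M'_w(x)$ lies in the span of $x$ and $w$, so $\det M'_w=0$ as well. Thus the dependence in Theorem \ref{thgrad} is not linear for $n=3$.
\end{rem}

\textbf{Flattening.} We call $f\in\V$ \textit{flat} on an open cone $U$, if it is locally linear on a dense open subset of $U$. The functions that are flat on $\R^3\setminus\{0\}$ form a subspace $\W\subset\V$. We will perturb $M$ to a matrix over $\W$, and then cancel its determinant by terms with a small mixed volume.

Define the norm $\|f\|$ as the infimum of the numbers $a$ such that $f=h_A-h_B$ for bodies $A$ and $B$ in the ball $\{|x|\leqslant a\}$. For a matrix, take the largest norm of its entries. This norm has the following properties.

(N1) The function $f$ is $2\|f\|$-Lipschitz, and the form $\MV$ is bounded. Absolutely convergent series converge in $\V$, as we can sum the bodies $A$ and $B$ separately.

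(N2) We have $\|f\circ L\|\leqslant|L|\,\|f\|$ for a linear map $L$. The norms of $\max(f,g)$ and $\min(f,g)$ are at most $\|f\|+\|g\|$, because $\max(a-b,a'-b')=\max(a+b',a'+b)-(b+b')$.

(N3) For smooth $f$, we have $\|f\|\leqslant C\|f\|_{C^2(S^2)}$, because $f$ becomes convex when we add a corresponding multiple of $|x|$.

Given a unit vector $u$ and $0<r\leqslant1$, let $G_r$ be the linear map that fixes $u$ and multiplies $u^\bot$ by $r$. Let $\theta\geqslant0$ be a smooth homogeneous function of degree 0 that equals 1 near $u$ and vanishes where $u\cdot x\leqslant|x|/2$. The support of $\theta_r=\theta\circ G_r^{-1}$ shrinks to the ray through $u$ as $r\to0$. By (N2),
\begin{equation}\label{scale}
\|f\|\leqslant r^{-1}\|f\circ G_r\|.
\end{equation}

\begin{lemma}\label{lflat}
Let $f\in\V$ be smooth on an open cone $U$, and let $\eps>0$. Then there is $p\in\V$, vanishing outside $U$, such that $\|p\|<\eps$ and $f+p$ is flat on $U$.
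\end{lemma}

\textsc{Proof.} For a unit vector $u\in U$, let $l$ be the differential of $f$ at $u$, and let $p_r=(l-f)\theta_r$. Then $f+p_r$ is linear near $u$. The function $l-f$ and its differential vanish on the ray through $u$, so $\|p_r\circ G_r\|_{C^2(S^2)}=O(r^2)$. By (N3) and (\ref{scale}), $\|p_r\|=O(r)$.

Now run through a countable base $U_1,U_2,\ldots$ of non-empty open subcones of $U$. If the current function is linear near some point of $U_k$, do nothing. Otherwise add a correction of the above kind, vanishing outside $U_k$ and of norm less than $2^{-k}\eps$. The function stays smooth on $U$ after each step, and is never changed where it is already locally linear. The sum of the corrections is the desired $p$. $\quad\Box$

\begin{lemma}\label{lhole}
For every non-empty open cone $U$ and every $\eps>0$, there are a closed 3-dimensional simplicial cone $T\subset U\cup\{0\}$ and $3\times3$ matrices $P$ and $N$ over $\V$, of norm less than $\eps$, such that
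\newline 1) $P=0$ outside $T$, and $M+P$ is flat on the interior of $T$;
\newline 2) $N=0$ outside $U$, and the entries of $N$ belong to $\W$;
\newline 3) $\det N=\det(M+P)$ on $\R^3$.
\end{lemma}

\textsc{Proof.} Take a unit vector $u\in U$. Choose independent linear functions $\lambda_1,\lambda_2,\lambda_3$ such that $\theta=1$ on the cone $\{\lambda_1,\lambda_2,\lambda_3\geqslant0\}\setminus\{0\}$. Put $\mu_i=\lambda_i\circ G_r^{-1}$, let $L$ be the matrix with the rows $\mu_i$, and let $T=\{\mu_1,\mu_2,\mu_3\geqslant0\}$. Writing $a^+=\max(a,0)$, set
$$\kappa=|\det L|^{-2/3}=O(r^{4/3}),\qquad N^0_{ij}=\kappa\,\mu_i^+\mu_j^+\,\theta_r/|x|.$$
We have $N^0_{ij}\circ G_r=\kappa\,\lambda_i^+\lambda_j^+\psi$, where $\psi=\theta/|G_rx|$ is bounded in $C^2(S^2)$ uniformly in $r$. If $c$ is a constant such that $|\lambda_j|\leqslant c|x|$, then
$$\lambda_i^+\lambda_j^+\psi=\min\bigl((\lambda_i\lambda_j\psi)^+,\;(c|x|\lambda_i\psi)^+\bigr).$$
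By (N2) and (N3), this is an element of $\V$ whose norm is bounded uniformly in $r$. By (\ref{scale}), $\|N^0\|=O(r^{1/3})$. Fix $r$ so small that $\|N^0\|<\eps/2$ and $\theta_r$ vanishes outside $U$.

Lemma \ref{lflat}, applied to the entries of $M$ on the interior of $T$, gives a matrix $P$ of arbitrarily small norm that satisfies 1). The entry $N^0_{ij}$ is smooth on the open cone
$$U_{ij}=\{x\in U\setminus T\;|\;\mu_i(x)>0,\ \mu_j(x)>0\},$$
and vanishes outside $T\cup U_{ij}$. By Lemma \ref{lflat}, we can make it flat on $U_{ij}$ by an arbitrarily small correction $p_{ij}$, vanishing outside $U_{ij}$. Put
$$N=N^0+\kappa LPL^t+(p_{ij}),$$
with the corrections so small that $\|P\|,\|N\|<\eps$.

On $T$, we have $N=\kappa L(M+P)L^t$. So $N$ is flat on the interior of $T$, which completes the proof of 2), and 3) holds on $T$ by the choice of $\kappa$. At a point outside $T$, some $\mu_i$ is negative, so the $i$-th row of $N$ vanishes. There we have $\det N=0=\det M=\det(M+P)$. $\quad\Box$

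\textbf{A relation between flat functions.}

\begin{utver}\label{propflat}
There are $f_1,\ldots,f_m\in\W$ and a cubic form $Q$ such that $Q(f_1,\ldots,f_m)=0$ and $Q[f_1,\ldots,f_m]\ne0$.
\end{utver}

\textsc{Proof.} Fix $\eps\in(0,1)$ and an enumerated base of non-empty open cones. We construct simplicial cones $T_k$, pairwise meeting only at the origin, and matrices $P_k,N_k$, $k=1,2,\ldots$ At step $k$, take the first cone of the base that is disjoint from $T_1,\ldots,T_{k-1}$. It exists, because finitely many disjoint closed triangles cannot cover the sphere. It contains a non-empty open cone $O_k$ on which $N_1,\ldots,N_{k-1}$ are linear. Let $T_k,P_k,N_k$ be given by Lemma \ref{lhole} for $O_k$ and $2^{-k}\eps$.

Every cone of the base meets some $T_k$, so the union of the $T_k$ is dense. Set $\widetilde M=M+\sum_kP_k$ and $N=\sum_kN_k$. The matrix $\widetilde M$ equals $M+P_k$ on $T_k$, and equals $M$ outside all of these cones. So its entries belong to $\W$, and
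\begin{equation}\label{detsum}
\det\widetilde M=\sum_k\det N_k.
\end{equation}

It remains to express this infinite sum through finitely many functions. Call a sequence $(g_k)$ \textit{admissible}, if $g_k$ is a linear combination of the entries of $N_k$ whose coefficients are bounded uniformly in $k$. The series $\sum_kg_k$ then converges in $\V$. Its sum belongs to $\W$, because only the first $j$ terms can be non-zero on $T_j$. We claim that, for admissible sequences $(g_k^1),\ldots,(g_k^s)$,
\begin{equation}\label{nested}
\sum_kg_k^1\cdots g_k^s=\prod_{i=1}^s\Bigl(\sum_kg_k^i\Bigr)+x_1q_1+x_2q_2+x_3q_3,
\end{equation}
where the $q_a$ are forms of degree $s-1$ in finitely many elements of $\W$.

We use induction on $s$, the case $s=1$ being trivial. On $O_k$, the sum $\sum_{j<k}g_j^i$ coincides with a linear function $l_k^i$, whose coefficients are bounded uniformly in $k$ by (N1). Outside $O_k$, all $g_k^i$ vanish. So telescoping gives
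$$\prod_i\Bigl(\sum_kg_k^i\Bigr)=\sum_k\Bigl(\prod_i(l_k^i+g_k^i)-\prod_il_k^i\Bigr).$$
Expand the right side, writing every $l_k^i$ in coordinates. Besides the left side of (\ref{nested}), we obtain finitely many terms of the form $x^\alpha\sum_k\widetilde g_k^{\,1}\cdots\widetilde g_k^{\,s-|\alpha|}$, where $0<|\alpha|<s$ and the sequences $(\widetilde g_k^{\,i})$ are admissible. Applying the inductive hypothesis to these terms proves (\ref{nested}).

Now apply (\ref{nested}) to the six monomials of the determinant in (\ref{detsum}). We obtain a cubic relation between finitely many elements of $\W$:
$$\det\widetilde M-\det N-x_1q_1-x_2q_2-x_3q_3=0.$$
When its monomials are read as mixed volumes, the last three terms vanish, since each has a linear factor. The rest is $\det[\widetilde M]-\det[N]=8\pi+O(\eps)$ by Lemma \ref{lver} and (N1), because $\|\widetilde M-M\|,\|N\|\leqslant\eps$. For small $\eps$ this is not zero. $\quad\Box$

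\begin{lemma}\label{lconv}
Every $f\in\W$ is a difference of two support functions that belong to $\W$.
\end{lemma}

\textsc{Proof.} Write $f=g-\widetilde g$, where $g=h_A+|x|$ and $\widetilde g=h_B+|x|$. Let $W$ be the dense open cone on which $f$ is locally linear. For a unit vector $u\in W$, take $a\in A$ with $a\cdot u=h_A(u)$, and put $l(x)=a\cdot x+(1+t)\,u\cdot x$, where $0<t\leqslant1$. Then
$$l(u)>g(u)\quad\mbox{and}\quad l-g\leqslant(1+t)\,u\cdot x-|x|.$$
So the closed convex cone $\{l\geqslant g\}$ is a neighborhood of $u$ that shrinks to a ray as $t\to0$. Running through a base of open cones as above, we choose such functions $l_1,l_2,\ldots$ so that the cones $C_k=\{l_k\geqslant g\}$ lie in $W\cup\{0\}$, pairwise meet only at the origin, and have dense union.

Let $p_j=\sum_{k\leqslant j}(l_k-g)^+$. The function $g+p_j=\max(g,l_1,\ldots,l_j)$ is convex. The function $\widetilde g+p_j=g+p_j-f$ is locally convex on $W$ and equals $\widetilde g$ outside $C_1\cup\ldots\cup C_j$, so it is convex too. The functions $p_j\leqslant|x|$ increase to a limit $p$. Then $g+p$ and $\widetilde g+p$ are support functions with the difference $f$, and both are locally linear on the interior of every $C_k$. $\quad\Box$

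\textsc{Proof of Theorem \ref{thlin}(2).} By Lemma \ref{lconv} and a linear substitution in $Q$, we may assume that the functions in Proposition \ref{propflat} are support functions of bodies $A_1,\ldots,A_m\subset\R^3$. For $n>3$, regard these bodies as subsets of $\R^n$, and multiply the relation by the support functions of the segments $[0,e_4],\ldots,[0,e_n]$. The number obtained by reading the relation in terms of mixed volumes does not change, because $A_iA_jA_k\cdot[0,e_4]\cdots[0,e_n]$ equals the mixed volume $A_iA_jA_k$ in $\R^3$. So no linear function $D$ exists for these bodies. They all belong to $\B(\rho)$ for $\rho=\sum_ir_{A_i}$, where we put $r_{A_i}=0$ on the null set where it is undefined. This function vanishes on a dense open subset of $S^{n-1}$. $\quad\Box$

\end{document}
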